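# Superconducting interfaces without symmetry: exact solutions and a sharp stability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson formally derived laws of motion for a current-carrying interface in a two-component nonlinear wave system, and verified them for equivariant maps in two space dimensions. We verify them without symmetry, in every dimension and to all orders, for as long as the limiting interface is smooth and its phase gradient stays below a spectral threshold. The threshold is sharp for stability: above it, solutions with such an interface are unstable on the time scale $\varepsilon|\log\varepsilon|$. In the equivariant class no threshold is needed. For the quartic model, we verify the hypothesis on the profiles in an explicit parameter range.

## 1. Introduction

We study
$$\varepsilon^2\Box\Phi=\nabla V(\Phi),\qquad \Box=-\partial_t^2+\Delta_X,\qquad \Phi=(\phi,\sigma):\mathbb R^{1+n}\to\mathbb R\times\mathbb C=\mathbb R^3,\tag{1}$$
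for $n\ge2$ and small $\varepsilon$. The main example, a simplification of Witten's superconducting string model [W], is
$$V=\tfrac{\lambda_\phi}4(\phi^2-1)^2+\tfrac{\lambda_\sigma}4(|\sigma|^2-2m_\sigma^2)|\sigma|^2+\tfrac\beta2\phi^2|\sigma|^2,\tag{2}$$
with positive parameters. One seeks solutions in which $\phi$ passes from $-1$ to $1$ across a timelike hypersurface $\Gamma$, while $\sigma$ concentrates on $\Gamma$ with a rapidly varying phase $\theta/\varepsilon$.

### 1.1 Previous results

Thompson [T] formally derived the equations (4) below for $(\Gamma,\theta)$ and predicted that corresponding solutions of (1) exist. He proved this for equivariant maps with $n=2$, where the interface is a circle initially at rest and $\theta$ is a multiple of the polar angle. His theorem assumes that the profiles are nondegenerate. It gives a two-term expansion, up to a shift, with error $O(\varepsilon^2)$ in $L^1_tH^1_r$ on some $\varepsilon$-independent time interval.

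Salgado's thesis [S] studies approximate solutions of (1)–(2). I have not been able to consult its full text. I therefore claim no priority for the formal expansion in §3 or the nondegeneracy result in §7, both of which are proved here. I know of no earlier construction of exact current-carrying solutions for a general nonsymmetric solution of (4).

Without a current, the limiting interface is a timelike minimal hypersurface. This was proved by Jerrard [J], and to all orders by del Pino, Jerrard and Musso [DJM]. We follow the plan of [DJM]: a high-order approximation followed by a linear estimate.

In the physics literature, an imaginary longitudinal sound speed is known to signal instability [C]. The resulting "pinching" has been studied formally and numerically [BS, BC].

### 1.2 Setting

Let $V$ be smooth, even in $\phi$, and invariant under $\sigma\mapsto e^{i\alpha}\sigma$. Assume that $e_\pm=(\pm1,0)$ are critical points with $V(e_\pm)=0$ and $V''(e_\pm)>0$. By symmetry, $V''(e_+)=V''(e_-)$. Put
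$$J(\phi,\sigma)=(0,i\sigma),\qquad P=-J^2.$$
The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R_x)$.

We assume the following throughout. It is Thompson's nondegeneracy and continuity hypothesis in the current-carrying case.

**(P)** For $\rho$ in an open interval $I$, we have $V''(e_+)+\rho P>0$, and there is a solution $F(x;\rho)=(f,s,0)$ of
$$-F''+\nabla V(F)+\rho PF=0\tag{3}$$
with $f$ odd and $s$ even and positive. The map $\rho\mapsto F-(\tanh x,0,0)$ is continuous into $H^1$. In the splitting
$$L=L(\rho):=-\partial_x^2+V''(F)+\rho P=L_+\oplus L_-$$
into the first two components and the third, $L_+\ge0$ and $\ker L_+=\mathbb RF'$.

Let $Q$ be the quadratic form of $L$, and set
$$\mu(\rho)=\int_{\mathbb R}\Big(\tfrac12|F'|^2+V(F)+\tfrac\rho2s^2\Big)dx .$$

Let $\Gamma\subset(T_-,T_+)\times\mathbb R^n$ be a smooth embedded timelike hypersurface, where $T_-<0<T<T_+$. Assume that $\Gamma$ is compact over compact time intervals, and that it is the common boundary of two open sets $\Omega_\pm$ partitioning its complement. Let $\nu$ be the Minkowski unit normal pointing into $\Omega_+$. In Fermi coordinates $(y,z)\mapsto y+z\nu(y)$, the Minkowski metric is
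$$g_{ab}(y,z)\,dy^ady^b+dz^2,\qquad g=\gamma+2zK+O(z^2).$$

Let $\theta$ be a smooth, possibly multivalued function on $\Gamma$ such that $p=d\theta$ is single-valued and $\rho:=\gamma^{ab}p_ap_b$ takes values in $I$. Indices are raised with $\gamma$. We call $(\Gamma,\theta)$ a **wall** if it satisfies Thompson's laws of motion
$$\mu(\rho)\operatorname{tr}_\gamma K=2\mu'(\rho)K(p,p),\qquad \operatorname{div}_\gamma\big(\mu'(\rho)\,p\big)=0.\tag{4}$$
We consider only those $\varepsilon$ for which $e^{i\theta/\varepsilon}$ is single-valued. This is no restriction when $\theta$ is single-valued. Let $\mathcal S$ be the space of smooth maps from $\Gamma$ into the Schwartz space of $\mathbb R^3$-valued functions of $x$.

Finally, let $\Lambda(\rho)$ be the least constant such that
$$|\langle Jw,w\rangle|^2\le\Lambda(\rho)\,\|w\|^2\,Q(w)\qquad\text{for all }w\in H^1(\mathbb R;\mathbb C^3),\tag{5}$$
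where $J$ is extended complex-linearly. The stability condition is
$$\rho\,\Lambda(\rho)<1.\tag{S}$$
By Lemma 6, $\Lambda$ is locally bounded. Thus **(S) is automatic for timelike and null currents ($\rho\le0$)**, and it holds for small positive $\rho$ if $0\in I$.

### 1.3 Results

Write $\|\psi[t]\|_k=\|\psi(t)\|_{H^{k+1}(\mathbb R^n)}+\|\partial_t\psi(t)\|_{H^k(\mathbb R^n)}$.

**Theorem 1 (existence and stability).** Let $n\ge2$, and let $(\Gamma,\theta)$ be a wall satisfying (S) at every point. There are $z_0>0$, profiles $U_j\in\mathcal S$, and, for small $\varepsilon$, smooth solutions $\Phi_\varepsilon$ of (1) on $[0,T]\times\mathbb R^n$ with the following properties.

(i) For every $N\ge0$ and every spacetime derivative $\partial^\alpha$,
$$\partial^\alpha\Big(\Phi_\varepsilon-e^{J\theta(y)/\varepsilon}\Big[F\big(\tfrac z\varepsilon;\rho(y)\big)+\sum_{j=1}^N\varepsilon^jU_j\big(y,\tfrac z\varepsilon\big)\Big]\Big)=O(\varepsilon^{N+1-|\alpha|})$$
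uniformly for $|z|\le z_0$. In the rest of $\Omega_\pm$, $\partial^\alpha(\Phi_\varepsilon-e_\pm)=O(\varepsilon^N)$ uniformly.

(ii) For every integer $k>n/2$ there is $m$ such that the following holds for small $\varepsilon$. If the Cauchy data of another solution satisfy $\|(\tilde\Phi-\Phi_\varepsilon)[0]\|_k\le\varepsilon^{2m}$, then $\tilde\Phi$ exists on $[0,T]$ and
$$\sup_{0\le t\le T}\|(\tilde\Phi-\Phi_\varepsilon)[t]\|_k\le\varepsilon^{-m}\|(\tilde\Phi-\Phi_\varepsilon)[0]\|_k .$$

**Theorem 2 (equivariant case).** Let $n=2$, and let $(\Gamma,\theta)$ be a wall with $\Gamma=\{|X|=r(t)\}$ and $\theta=d_0\varphi+\theta_0(t)$, where $\varphi$ is the polar angle. Then Theorem 1 holds **without (S)**, with $\Phi_\varepsilon$ equivariant and with (ii) restricted to equivariant data. Here equivariant means that rotating $X$ by an angle $\alpha$ multiplies the map by $e^{Jd_0\alpha/\varepsilon}$.

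**Theorem 3 (sharpness).** Let $(\Gamma,\theta)$ be a wall with $\rho\Lambda(\rho)>1$ at a point $q=(t_0,X_0)$. Let $\Phi_\varepsilon$ be smooth solutions of (1) on the part $t\ge t_0$ of a fixed neighbourhood of $q$. Suppose that, for some $\kappa\in(0,1)$,
$$|\Phi_\varepsilon-e^{J\theta/\varepsilon}F(z/\varepsilon;\rho)|\le C\varepsilon^\kappa .$$
Then for all $N,k$ there is $C'$ with the following property. For small $\varepsilon$ there is a smooth perturbation of the Cauchy data at $t_0$, supported in $|X-X_0|\le C'\varepsilon$ and of $C^k$ norm at most $\varepsilon^N$, whose solution satisfies
$$\|\tilde\Phi_\varepsilon(t)-\Phi_\varepsilon(t)\|_{L^\infty}\ge\varepsilon^\kappa\quad\text{for some }t\in[t_0,\,t_0+C'\varepsilon|\log\varepsilon|].$$

The exponent $\kappa$ can be decreased at will, so even Hölder dependence on the data, with polynomial loss in $\varepsilon$, fails.

**Proposition 4 (the quartic model).** Let $V$ be given by (2), with $M:=\beta-\lambda_\sigma m_\sigma^2>0$ and $\beta^2\le\lambda_\phi\lambda_\sigma$. Put
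$$\rho_c=\tfrac18\big(\sqrt{\lambda_\phi+8\beta}-\sqrt{\lambda_\phi}\big)^2-M.$$

(a) The energy-minimizing profiles satisfy (P) on $I=(-M,\rho_c)$, and $\mu'(\rho)\to0$ as $\rho\uparrow\rho_c$.

(b) If also $\beta\le\lambda_\phi$, then for $\rho\in I$ with $\rho<M/3$, condition (S) is equivalent to $\mu'+2\rho\mu''>0$.

The last inequality says that the longitudinal sound speed is real and nonzero. For example, if $(\lambda_\phi,\lambda_\sigma,\beta,m_\sigma)=(32,9,12,1)$, then $I=(-3,1)$ and the equivalence holds on all of $I$.

If $\rho_c>0$, part (a) shows that $\sqrt\rho\,\mu'$ has negative derivative at points arbitrarily close to $\rho_c$. At these points $\rho\Lambda>1$, by Lemma 6. A wall approaching the "current quenching" discussed in [T] therefore meets the instability of Theorem 3 first.

Compared with [T], Theorem 1 removes the restrictions on symmetry, dimension and initial velocity. Theorems 1 and 2 hold on the whole interval $[0,T]$, to all orders, and in all $C^k$ norms. We do not treat the borderline case $\rho\Lambda=1$ or optimize $m$. Theorem 3 does not exclude the existence of unstable nonsymmetric solutions.

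The main difficulty is the linear estimate. The phase produces a first-order term of size $1/\varepsilon$, and $\ker L$ varies along $\Gamma$. A direct energy estimate gives only the bound $e^{Ct/\varepsilon}$. In §4 we make the kernel constant and subtract a divergence from the Lagrangian. A reflection symmetry then cancels the remaining singular terms.

## 2. The transverse operator

Define
$$(Ru)(x)=\big(-u_1(-x),\,u_2(-x),\,-u_3(-x)\big).$$
This is an orthogonal involution with $RF=F$. It commutes with $P$, $\nabla V$ and $L$. It anticommutes with $J$, $\partial_x$ and multiplication by $x$. We call $u$ *$R$-even* if $Ru=u$ and *$R$-odd* if $Ru=-u$.

**Lemma 5.**

(a) $\ker L=\operatorname{span}\{F',JF\}$, and this space consists of $R$-odd functions. On its orthogonal complement, $Q(w)\ge c\|w\|_{H^1}^2$, locally uniformly in $\rho$.

(b) $F-(\tanh x,0,0)$ is a smooth function of $\rho$ with values in the Schwartz space.

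(c) If $G\in\mathcal S$ is orthogonal to $\ker L(\rho(y))$ for each $y$, then the solution $v\perp\ker L$ of $Lv=G$ belongs to $\mathcal S$. If $G$ is $R$-even or $R$-odd, so is $v$.

*Proof.* Equation (3) gives $L_-s=0$. Since $s>0$, it is the simple ground state of $L_-$. The essential spectrum of $L$ is that of the positive operator $L_\infty=-\partial_x^2+V''(e_+)+\rho P$. With (P), this proves (a).

The operator $L_+$ is invertible on $R$-even functions. The implicit function theorem and (3) therefore make $F-(\tanh x,0,0)$ smooth in $\rho$ with values in every $H^k$. For large $\pm x$, the function $w=|F-e_\pm|^2$ satisfies $w''\ge cw$. Thus $F-e_\pm$ and its $x$-derivatives decay exponentially, locally uniformly in $\rho$.

It follows that the matrix $L-L_\infty$ is Schwartz in $x$. The identity
$$v=L_\infty^{-1}\big(Lv-(L-L_\infty)v\big)$$
shows that $v\in\bigcap_kH^k$ is Schwartz whenever $Lv$ is, with locally uniform bounds. Applying this inductively to the $\rho$-derivatives of (3) proves (b).

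For (c), let $\Pi$ be the orthogonal projection onto $\ker L$. Then $v=(L+\Pi)^{-1}G$ is smooth in $y$ with values in every $H^k$, and the same induction applies to its $y$-derivatives. Parity is preserved because $R$ commutes with $L+\Pi$. ∎

We will use the identities
$$L\,\partial_\rho F=-PF,\qquad L(xJF)=-2JF',\tag{6}$$
$$\|F'\|^2=\mu,\qquad\|JF\|^2=2\mu',\qquad\langle xPF,F'\rangle=-\mu',\qquad\langle PF,\partial_\rho F\rangle=\mu''.\tag{7}$$
The identities (6) follow by differentiating (3) and from $L(JF)=0$. The first identity in (7) follows from the first integral of (3), and the second from differentiating $\mu$. The last two follow from $\mu'=\frac12\int s^2$.

In particular, $\mu''=-Q(\partial_\rho F)<0$. Define
$$c_1=\frac{2\mu'}\mu>0,\qquad c_2=-\frac{2\mu''}{\mu'}>0,$$
and let $\lambda_->0$ be the bottom of the spectrum of $L_-$ on $s^\perp$.

**Lemma 6.** $\max(c_1,c_2)\le\Lambda\le\max(c_2,\,4/\lambda_-)$.

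*Proof.* Write $w=(w_+,w_3)$ with $w_+=(w_1,w_2)$, and split $w_3=\alpha s+w_3^\perp$ with $w_3^\perp\perp s$. Then $|\langle Jw,w\rangle|\le2|\langle w_2,w_3\rangle|$. By (6), (7) and the Cauchy–Schwarz inequality for $Q$,
$$|\langle w_2,s\rangle|^2\le-\mu''\,Q(w_+),\qquad |\alpha|^2\le\|w_3\|^2/(2\mu').$$
Hence
$$|\langle Jw,w\rangle|\le\sqrt{c_2}\,\|w_3\|\,Q(w_+)^{1/2}+2\lambda_-^{-1/2}\|w_+\|\,Q(w_3)^{1/2}.$$
Cauchy–Schwarz gives the upper bound.

For the lower bound, insert $w=e+i\tau v$ in (5), with $e\in\ker L$ and $v$ both real, and let $\tau\to0$. This gives $4\langle Je,v\rangle^2\le\Lambda\|e\|^2Q(v)$. The choice $(e,v)=(F',xJF)$ yields $c_1\le\Lambda$, and $(e,v)=(JF,\partial_\rho F)$ yields $c_2\le\Lambda$. ∎

On $\Gamma$, define
$$\gamma_i^{ab}=\gamma^{ab}-c_i\,p^ap^b,\qquad i=1,2.$$
We always have
$$\gamma_i(dt,dt)\le\gamma(dt,dt)<0.\tag{8}$$
Under (S), Lemma 6 shows that $\det(\gamma^{ab}-cp^ap^b)=(1-c\rho)\det(\gamma^{ab})$ does not vanish for $0\le c\le c_i$. Thus both $\gamma_i$ are Lorentzian, and the compact level sets of $t$ in $\Gamma$ are spacelike for both.

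**Remark.** Equations (4) read $\gamma_1^{ab}K_{ab}=0$ and $\gamma_2^{ab}\nabla_a\nabla_b\theta=0$. By (8), $\{t=0\}$ is noncharacteristic. In the setting of Proposition 4, the Cauchy–Kovalevskaya theorem therefore supplies walls with arbitrary analytic initial shape, subluminal velocity and phase data, subject to $\rho\in I$.

## 3. The approximate solution

In §§3–5 we assume the hypotheses of Theorem 1 or of Theorem 2. In the second case, all profiles and corrections are taken independent of $\varphi$.

In Fermi coordinates, $\Box=\partial_z^2+H_z\partial_z+\Box_z$. Here $\Box_z$ is the wave operator of $g(\cdot,z)$, and $H_z=\partial_z\log|\det g|^{1/2}$, so that $H_0=\operatorname{tr}_\gamma K$. For
$$\Phi=e^{J\Theta(y)/\varepsilon}U(y,x),\qquad x=\frac{z-h(y)}\varepsilon,$$
the chain rule gives $-\varepsilon^2\Box\Phi+\nabla V(\Phi)=e^{J\Theta/\varepsilon}\mathcal N_\varepsilon(U,h,\Theta)$, where
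$$\begin{aligned}\mathcal N_\varepsilon={}&-(1+g(dh,dh))U''+2g(dh,d\Theta)JU'+g(d\Theta,d\Theta)PU+\nabla V(U)\\&-\varepsilon\big[2Jg(d\Theta,dU)-2g(dh,dU')+(H_z-\Box_zh)U'+(\Box_z\Theta)JU\big]-\varepsilon^2\Box_zU.\end{aligned}\tag{9}$$
The operators $d$ and $\Box_z$ act on $y$ at fixed $x$, and their coefficients are then evaluated at $z=h+\varepsilon x$, as are $g$ and $H_z$. Inspection of (9) shows that
$$R\,\mathcal N_\varepsilon(U,h,\Theta)=\mathcal N_{-\varepsilon}(RU,h,\Theta).\tag{10}$$

**Lemma 7.** There are $U_j\in\mathcal S$, with $U_1$ $R$-odd, such that $\mathcal N_\varepsilon\big(F+\sum_{j\ge1}\varepsilon^jU_j,\,0,\,\theta\big)=0$ as a formal power series.

*Proof.* Start with $U=F+\varepsilon U_1$, $h=0$ and $\Theta=\theta$. The coefficient of $\varepsilon^0$ vanishes by (3). The coefficient of $\varepsilon$ is
$$LU_1-2K(p,p)\,xPF-H_0F'-2\gamma(p,d\rho)\,J\partial_\rho F-(\Box_0\theta)JF .$$
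By (7), its inner products with $F'$ and $JF$ are $2\mu'K(p,p)-\mu H_0$ and $-2\operatorname{div}_\gamma(\mu'p)$. Both vanish by (4). Lemma 5 gives an $R$-odd $U_1$ for which the whole coefficient vanishes.

Suppose that, for some $j\ge1$, we have polynomials $U,h,\Theta$ in $\varepsilon$ such that:

- $U=F+\varepsilon U_1+O(\varepsilon^2)$, and its coefficient of $\varepsilon^l$ has $R$-parity $(-1)^l$;
- $h$ and $\Theta-\theta$ are even in $\varepsilon$ and are $O(\varepsilon^2)$;
- $\mathcal N_\varepsilon=O(\varepsilon^{2j})$.

The coefficients $N_l$ of $\mathcal N_\varepsilon$ lie in $\mathcal S$, and by (10) they have parity $(-1)^l$. Make the replacements
$$h\to h+\varepsilon^{2j}\xi(y),\qquad\Theta\to\Theta+\varepsilon^{2j}\eta(y),\qquad U\to U+\varepsilon^{2j}v+\varepsilon^{2j+1}w .$$
Terms nonlinear in the increments have order at least $4j\ge2j+2$.

The new coefficient of $\varepsilon^{2j}$ is
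$$N_{2j}+Lv+2\gamma(p,d\xi)JF'+2\big(\gamma(p,d\eta)-\xi K(p,p)\big)PF .$$
Since $N_{2j}$ is $R$-even, it is orthogonal to $\ker L$. By (6), the coefficient vanishes for the $R$-even choice
$$v=-L^{-1}N_{2j}+\gamma(p,d\xi)\,xJF+2\big(\gamma(p,d\eta)-\xi K(p,p)\big)\partial_\rho F .$$

In the coefficient of $\varepsilon^{2j+1}$, second derivatives of $\xi$ and $\eta$ come only from $(\Box_0\xi)F'-(\Box_0\eta)JF-2J\gamma(p,dv)$. That coefficient therefore equals
$$Lw+(\Box_0\xi)F'+2\nabla^2\xi(p,p)\,xPF-(\Box_0\eta)JF-4\nabla^2\eta(p,p)\,J\partial_\rho F+Z,\tag{11}$$
where $Z$ is affine in $(\xi,\eta,d\xi,d\eta)$ with coefficients in $\mathcal S$. By (7), the expression (11) is orthogonal to $\ker L$ exactly when
$$\mu\,\gamma_1^{ab}\nabla_a\nabla_b\xi=-\langle Z,F'\rangle,\qquad 2\mu'\,\gamma_2^{ab}\nabla_a\nabla_b\eta=\langle Z,JF\rangle.\tag{12}$$

Under (S), these are two linear wave equations with a common compact spacelike foliation, coupled only through terms of order at most one. The scalar energy estimates and Picard iteration give a smooth solution on $\Gamma$ with zero Cauchy data at $t=0$. In the equivariant case, (12) is a linear system of ordinary differential equations in $t$. It is nonsingular by (8), whether or not (S) holds.

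By (10) and Lemma 5, there is now an $R$-odd $w$ that makes (11) vanish. This completes the induction and gives a formal solution $(U,h,\Theta)$.

The series $e^{J(\Theta-\theta)/\varepsilon}U(y,x-h/\varepsilon)$ represents the same $\Phi$ with $(h,\Theta)$ replaced by $(0,\theta)$. Since $h/\varepsilon$ and $(\Theta-\theta)/\varepsilon$ are $O(\varepsilon)$, Taylor expansion puts it in the required form. The coefficient $U_1$ changes only by an element of $\ker L$, so it remains $R$-odd. ∎

Restrict $\Gamma$ to a compact time interval containing $[0,T]$ in its interior. By Borel's lemma, choose $U^\varepsilon$ with $U^\varepsilon-F\sim\sum_{j\ge1}\varepsilon^jU_j$ in every seminorm of $\mathcal S$. Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $z_0$, set
$$\Phi^{\rm ap}=e_\pm+\chi(|z|/z_0)\big(e^{J\theta/\varepsilon}U^\varepsilon(y,z/\varepsilon)-e_\pm\big)\quad\text{in }\overline{\Omega_\pm}.$$
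This is smooth near $[0,T]\times\mathbb R^n$. Its residual $\mathrm{Res}=-\Box\Phi^{\rm ap}+\varepsilon^{-2}\nabla V(\Phi^{\rm ap})$ is supported in a fixed bounded set, and
$$\partial^\alpha\Phi^{\rm ap}=O(\varepsilon^{-|\alpha|}),\qquad\partial^\alpha\mathrm{Res}=O(\varepsilon^N)\quad\text{for all }\alpha,N.\tag{13}$$
Indeed, each geometric coefficient in (9) multiplies a Schwartz function, which absorbs the powers of $x$ in its Taylor remainder. The cutoff acts only where $|x|\ge z_0/\varepsilon$.

## 4. A uniform local estimate

Let $\mathcal P_\varepsilon=-\Box+\varepsilon^{-2}V''(\Phi^{\rm ap})$, and let $E_\varepsilon$ be its retarded solution operator. Put $\Gamma_T=\Gamma\cap\{0\le t\le T\}$.

**Proposition 8.** Every $q\in\Gamma_T$ has a neighbourhood $D$ such that, for small $\varepsilon$,
$$\|E_\varepsilon G\|_{L^2(D)}\le C\|G\|_{L^2}\qquad\text{for all }G\in L^2\text{ supported in }D.$$
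Both $D$ and $C$ are independent of $\varepsilon$. In the setting of Theorem 2, $D$ is rotation invariant and the estimate is asserted for equivariant $G$.

*Proof.* By density, we may take $G$ smooth and compactly supported. We first assume (S).

**Step 1: a model problem.** Put $\rho_0=\rho(q)$. Choose coordinates $y=(y^0,\bar y)$ on $\Gamma$, centred at $q$, with $\gamma(q)=\operatorname{diag}(-1,1,\dots,1)$ and $y^0$ increasing to the future. We can arrange that the spatial part $\bar p$ of $p(q)$ satisfies
$$\vartheta:=|\bar p|\,\Lambda(\rho_0)^{1/2}<1.\tag{14}$$
If $\rho_0>0$, choose the frame with $|\bar p|^2=\rho_0$ and use (S). If $\rho_0<0$, choose it with $\bar p=0$. If $\rho_0=0$, a boost makes $|\bar p|$ arbitrarily small.

Write $(\psi,G)=|\det g|^{-1/4}e^{J\theta/\varepsilon}(u,\tilde G)$, $x=z/\varepsilon$ and $u_a=\partial_{y^a}u$. Near $q$, the equation $\mathcal P_\varepsilon\psi=G$ becomes
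$$-\partial_a(g^{ab}u_b)-\varepsilon^{-1}\big(\partial_a(\pi^aJu)+\pi^aJu_a\big)+\varepsilon^{-2}(-u''+Wu)=\tilde G,\tag{15}$$
where
$$\pi^a=g^{ab}p_b,\qquad W=V''(U^\varepsilon(y,x))+g^{ab}p_ap_b\,P+\varepsilon^2\omega(y,z).$$
The smooth scalar $\omega$ comes from the factor $|\det g|^{-1/4}$ and is independent of $\varepsilon$.

For small $\delta>0$, put $\hat y=\chi(|y|/\delta)y$ and $\hat z=\chi(|z|/\delta)z$. Extend the coefficients of (15) to all $(y,x)$ by evaluating $g,\omega$ at $(\hat y,\hat z)$, $p$ at $\hat y$, and $U^\varepsilon$ at $(\hat y,x)$. In the variables $(y,z)$, this is a wave system whose metric is $O(\delta)$-close to the Minkowski metric. It agrees with the original system in the box $\{|y|,|z|<\delta\}$.

Take $D$ to be a causal diamond about $q$, so small that causal curves of either metric joining two points of $D$ stay in that box. By finite speed of propagation, the two retarded solutions agree in $D$. It therefore suffices to estimate the retarded solution $u$ of the extended system for $|y^0|\le1$. This solution is smooth and compactly supported on each slice $y^0=\text{const}$.

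In Steps 2 and 3, constants may depend on $\delta$, and each $O(\cdot)$ bound also holds after differentiation in $y$.

**Step 2: fixing the kernel.** The functions $g^{ab}$, $\pi^a$ and $W$ are $O(1)$. Taylor expansion gives
$$\pi^a=p^a+O(\varepsilon|x|),\qquad W=V''(F)+\rho P+\varepsilon W_1+O\big(\varepsilon^2(1+x^2)\big),\tag{16}$$
where $W_1=V'''(F)U_1-2xK(p,p)P$ and quantities on $\Gamma$ are evaluated at $\hat y$. Since $U_1$ is $R$-odd, $W_1$ anticommutes with $R$. Consequently
$$\langle Je,\tilde e\rangle=\langle W_1e,\tilde e\rangle=0\quad\text{for all $R$-odd Schwartz functions }e,\tilde e.\tag{17}$$

Let $\Pi(\rho)$ be the orthogonal projection onto $\ker L(\rho)$. Following Kato's adiabatic construction [K], solve
$$\partial_\rho\mathcal O=[\partial_\rho\Pi,\Pi]\,\mathcal O,\qquad\mathcal O(\rho_0)=\mathrm{Id}.$$
The generator is skew-adjoint and of finite rank, with Schwartz kernel. Thus $\mathcal O$ is orthogonal on $L^2$ and acts smoothly on $H^1$ and on the Schwartz space. It maps $\ker L(\rho_0)$ onto $\ker L(\rho)$.

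Evaluate $\mathcal O$ at $\rho(\hat y)$, write $\mathcal O_a=\partial_{y^a}\mathcal O$, and set $u=\mathcal Ov$. The Lagrangian of (15) is
$$\begin{aligned}\ell_0&=\langle g^{ab}u_a,u_b\rangle+\tfrac2\varepsilon\langle\pi^aJu,u_a\rangle+\tfrac1{\varepsilon^2}\big(\|u'\|^2+\langle Wu,u\rangle\big)\\&=\langle A^{ab}v_a,v_b\rangle+\tfrac2\varepsilon\langle B^av,v_a\rangle+\tfrac1{\varepsilon^2}\,\mathsf C(v,v),\end{aligned}$$
where
$$A^{ab}=\mathcal O^*g^{ab}\mathcal O,\qquad B^a=\mathcal O^*\pi^aJ\mathcal O+\varepsilon\,\mathcal O^*g^{ab}\mathcal O_b,$$
and $\mathsf C$ is the symmetric form given by
$$\mathsf C(v,v)=\|(\mathcal Ov)'\|^2+\langle W\mathcal Ov,\mathcal Ov\rangle+2\varepsilon\langle\pi^aJ\mathcal Ov,\mathcal O_av\rangle+\varepsilon^2\langle g^{ab}\mathcal O_av,\mathcal O_bv\rangle .$$
The operators $A^{ab},B^a$ are $O(1)$ on $L^2$, and $\mathsf C$ is $O(1)$ on $H^1$.

For $e\in\ker L(\rho_0)$, the functions $\mathcal Oe$ and $\mathcal O_ae$ are Schwartz and $R$-odd, and $L(\rho(\hat y))\mathcal Oe=0$. Hence (16) and (17) give, for unit vectors $e,\tilde e\in\ker L(\rho_0)$ and any $w\in H^1$,
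$$\langle B^ae,\tilde e\rangle=O(\varepsilon),\qquad\mathsf C(e,w)=O(\varepsilon)\|w\|,\qquad\mathsf C(e,\tilde e)=O(\varepsilon^2).\tag{18}$$

**Step 3: the modified energy.** Split $v=v^\parallel+v^\perp$ using the fixed projection $\Pi(\rho_0)$. Subtract a divergence from $\ell_0$, which does not change the equation:
$$\ell=\ell_0-\tfrac2\varepsilon\,\partial_a\langle B^av^\parallel,v^\perp\rangle .$$
Expanding gives
$$\ell=\langle A^{ab}v_a,v_b\rangle+\tfrac2\varepsilon\Big(\langle B^av^\perp,v_a\rangle-\langle B^av_a^\parallel,v^\perp\rangle\Big)+\tfrac1{\varepsilon^2}\mathsf C(v^\perp,v^\perp)+\ell_{\rm low},\tag{19}$$
where
$$\ell_{\rm low}=\tfrac2\varepsilon\langle B^av^\parallel,v^\parallel_a\rangle-\tfrac2\varepsilon\langle(\partial_aB^a)v^\parallel,v^\perp\rangle+\tfrac1{\varepsilon^2}\Big(2\mathsf C(v^\parallel,v^\perp)+\mathsf C(v^\parallel,v^\parallel)\Big).$$
Put
$$[v]^2=\|v\|^2+\sum_a\|v_a\|^2+\varepsilon^{-2}\|v^\perp\|_{H^1}^2,\qquad\mathcal M^2=\int[v]^2\,d\bar y .$$
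Let $\dot\ell$ be obtained from $\ell$ by differentiating only its coefficients in $y^0$. In the first three terms of (19), each factor $1/\varepsilon$ accompanies an undifferentiated $v^\perp$. The terms of $\ell_{\rm low}$ are controlled in the same way or by (18). Therefore
$$|\ell_{\rm low}|\le C_\delta\|v\|\,[v],\qquad|\ell|+|\dot\ell|\le C_\delta[v]^2.\tag{20}$$

Define
$$\mathcal E(y^0)=\int\Big(\ell-\frac{\partial\ell}{\partial v_0}v_0\Big)d\bar y=\int\Big(\ell\big|_{v_0=0}-\langle A^{00}v_0,v_0\rangle\Big)d\bar y .$$
The equation for $v$ is $\partial\ell/\partial v-\partial_a(\partial\ell/\partial v_a)=2\mathcal O^*\tilde G$. Pairing it with $v_0$ and integrating in $\bar y$ yields
$$\frac{d\mathcal E}{dy^0}=\int\big(\dot\ell+2\langle\mathcal O^*\tilde G,v_0\rangle\big)d\bar y\le C_\delta\mathcal M^2+\int\|\tilde G\|^2d\bar y.\tag{21}$$

**Step 4: coercivity.** The coefficients $A^{ab}$, $B^a$ and $\mathsf C$ differ from $\gamma^{ab}(q)$, $p^a(q)J$ and $Q=Q_{\rho_0}$, respectively, by at most $C\delta+C_\delta\varepsilon$ in the norms used above. Here $C$ is independent of $\delta$.

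Let $\mathcal E_0$ be the energy obtained by inserting these constant coefficients and dropping $\ell_{\rm low}$. Then
$$|\mathcal E-\mathcal E_0|\le(C\delta+C_\delta\varepsilon)\mathcal M^2+C_\delta\mathcal M\Big(\int\|v\|^2d\bar y\Big)^{1/2}.$$
Integrating by parts in $\bar y$ and using $\langle Jv^\parallel,v_a^\parallel\rangle=0$, we find
$$\mathcal E_0=\int\Big(\sum_a\|v_a\|^2+\tfrac2\varepsilon\langle Jv,\bar p\cdot\nabla_{\bar y}v\rangle+\tfrac1{\varepsilon^2}Q(v)\Big)d\bar y .$$
Take the Fourier transform in $\bar y$, with dual variable $\zeta$. By (5) and (14), the middle term is bounded in absolute value by
$$\int\tfrac{2\vartheta}\varepsilon\,|\zeta|\,\|\hat v\|\,Q(\hat v)^{1/2}d\zeta\le\vartheta\int\Big(\|\nabla_{\bar y}v\|^2+\tfrac1{\varepsilon^2}Q(v)\Big)d\bar y .$$
Also $Q(v)\ge c\|v^\perp\|_{H^1}^2$ by Lemma 5. Choose $\delta$ small, then $C_0$ large, and then $\varepsilon$ small. We obtain
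$$c\,\mathcal M^2\le\mathcal E+C_0\int\|v\|^2d\bar y\le C\mathcal M^2 .$$

Since $\frac d{dy^0}\int\|v\|^2d\bar y\le\mathcal M^2$, inequality (21) and Gronwall's lemma give $\|u\|_{L^2(|y^0|\le1)}\le C\|\tilde G\|_{L^2}$. Changing $dx$ to $dz$ multiplies both sides by the same factor. This proves the proposition under (S).

**The equivariant case.** Use coordinates $(y^0,\varphi)$ on $\Gamma$, where $y^0$ is the positive multiple of $t-t(q)$ for which $\gamma^{00}(q)=-1$. Then $u$, $\tilde G$ and all coefficients are independent of $\varphi$. Thus (15) is an equation in $(y^0,x)$ alone, and Steps 1–4 apply with no variable $\bar y$. The middle term of $\mathcal E_0$ is absent, so (14) is not needed. ∎

## 5. Proofs of Theorems 1 and 2

For Theorem 2, all functions in this section are equivariant and all sets are rotation invariant.

**Proposition 9.** For each $k\ge0$ there are $C$ and $m_k$ such that, for small $\varepsilon$ and $0\le t_1\le T$,
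$$\sup_{0\le t\le t_1}\|\psi[t]\|_k\le C\varepsilon^{-m_k}\Big(\|\psi[0]\|_k+\sup_{0\le t\le t_1}\|\mathcal P_\varepsilon\psi(t)\|_{H^k}\Big).$$

*Proof.* Cover $\Gamma_T$ by finitely many sets $D_j$ from Proposition 8. Choose $r>0$ so that the Euclidean $6r$-ball about each point of $\Gamma_T$ lies in some $D_j$. Let $\Sigma=[t',t'']\times\mathbb R^n$, where $0\le t'\le t''\le T$ and $t''-t'\le r$. We claim that
$$\|E_\varepsilon G\|_{L^2(\Sigma)}\le C\|G\|_{L^2}\qquad\text{for }G\text{ supported in }\Sigma.\tag{22}$$

Use characteristic functions to split $G=G_0+\sum_jG_j$. Here $G_0$ is supported at distance at least $3r$ from $\Gamma_T$, and $G_j$ at distance at least $2r$ from the complement of $D_j$. Within $\Sigma$, supports spread by a Euclidean distance of at most $\sqrt2\,r$. Thus $E_\varepsilon G_j$ stays in $D_j$, where Proposition 8 applies.

The solution $E_\varepsilon G_0$ stays at distance at least $r$ from $\Gamma_T$. There $\mathcal P_\varepsilon=-\Box+\varepsilon^{-2}V''(e_+)+O(1)$, so the usual Klein–Gordon energy estimate applies. This proves (22).

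Let $\psi_{\rm free}$ solve $\Box\psi_{\rm free}=0$ with the same data as $\psi$ at $t'$. On $\Sigma$,
$$\psi=\psi_{\rm free}+E_\varepsilon\Big(\mathbf 1_\Sigma\big(\mathcal P_\varepsilon\psi-\varepsilon^{-2}V''(\Phi^{\rm ap})\psi_{\rm free}\big)\Big).$$
So (22) bounds $\|\psi\|_{L^2(\Sigma)}$. Applying the energy inequality for $\Box$, with the potential term treated as a source, gives
$$\sup_{t'\le t\le t''}\|\psi[t]\|_0\le C\varepsilon^{-4}\big(\|\psi[t']\|_0+\|\mathcal P_\varepsilon\psi\|_{L^2(\Sigma)}\big).$$
Iterating at most $\lceil T/r\rceil$ times proves the case $k=0$. The number of steps is independent of $\varepsilon$.

For $k\ge1$, (13) gives $\|\varepsilon^{-2}V''(\Phi^{\rm ap})\psi(t)\|_{H^k}\le C\varepsilon^{-2-k}\|\psi[t]\|_{k-1}$. The $H^k$ energy inequality for $\Box$ and induction on $k$ finish the proof. ∎

Now write $\Phi=\Phi^{\rm ap}+\psi$. Equation (1) becomes
$$\mathcal P_\varepsilon\psi=-\mathrm{Res}-\varepsilon^{-2}\big(\nabla V(\Phi^{\rm ap}+\psi)-\nabla V(\Phi^{\rm ap})-V''(\Phi^{\rm ap})\psi\big).$$
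Fix $k>n/2$. This equation is locally well posed in $H^{k+1}\times H^k$. Solutions continue, and retain any higher regularity, while that norm is bounded. By (13) and the Moser inequalities, the last term has $H^k$ norm at most $C\varepsilon^{-2-k}\|\psi\|_{H^k}^2$ when $\|\psi\|_{H^k}\le1$.

Put
$$Y(t)=\sup_{t'\le t}\|\psi[t']\|_k,\qquad Y_0=\|\psi[0]\|_k+\sup_{[0,T]}\|\mathrm{Res}\|_{H^k},\qquad m=m_k+k+3 .$$
For small $\varepsilon$, Proposition 9 gives
$$Y\le\tfrac14\varepsilon^{-m}(Y_0+Y^2)\qquad\text{as long as }Y\le1.$$
If $Y_0\le\varepsilon^{2m}$, the bound $Y\le\varepsilon^{-m}Y_0$ implies $Y^2\le Y_0$, and so improves to $Y\le\frac12\varepsilon^{-m}Y_0$. By continuity, the solution exists on $[0,T]$ and $Y(T)\le\varepsilon^{-m}Y_0$.

Define $\Phi_\varepsilon$ by taking zero data for $\psi$. By (13), $Y_0=O(\varepsilon^N)$ for all $N$ and $k$. Sobolev embedding, together with the equation for the higher time derivatives, gives $\partial^\alpha\psi=O(\varepsilon^N)$ for all $\alpha$ and $N$. This proves (i).

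It also shows that Proposition 9 remains true with $\Phi^{\rm ap}$ replaced by $\Phi_\varepsilon$, since the difference of the potentials can be absorbed. Repeating the continuity argument around $\Phi_\varepsilon$, with zero residual, proves (ii). In the setting of Theorem 2, equivariance is preserved by uniqueness. ∎

## 6. Proof of Theorem 3

We compare the perturbation with a linear solution of nearly maximal growth, a standard approach to nonlinear instability (compare [G]).

After a translation and a constant phase rotation, assume $q=0$ and $\theta(q)=0$. Rescale spacetime by $1/\varepsilon$, keeping the notation $(t,X)$ and $\Phi_\varepsilon$. Since $N$ is arbitrary, it suffices to find, for each $N\ge1$, a perturbation equal to $\varepsilon^N$ times fixed $C_c^\infty$ data in the rescaled variables.

We have $\rho_0=\rho(q)>0$. Choose inertial coordinates $(y^0,\bar y,x)$, with $y^0$ increasing to the future, in which $T_q\Gamma=\{x=0\}$, $\nu(q)=\partial_x$ and $p(q)=\sqrt{\rho_0}\,dy^1$. Put
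$$\Phi_*=e^{J\sqrt{\rho_0}\,y^1}F(x;\rho_0).$$
Taylor expansion shows that, for $t\ge0$ in balls of radius $O(|\log\varepsilon|)$,
$$|\Phi_\varepsilon-\Phi_*|\le C\big(\varepsilon^\kappa+\varepsilon|\log\varepsilon|^2\big)\le C\varepsilon^\kappa.\tag{23}$$

The self-adjoint operator $\mathcal H=-\Delta_{\bar y,x}+V''(\Phi_*)$ is unitarily equivalent to $-\Delta_{\bar y}-2\sqrt{\rho_0}\,J\partial_{y^1}+L(\rho_0)$. At frequency $(\zeta,0,\dots,0)$, the quadratic form of the latter is
$$\zeta^2\|w\|^2-2\sqrt{\rho_0}\,\zeta\,\langle iJw,w\rangle+Q(w).$$
Since $\rho_0\Lambda(\rho_0)>1$, this is negative for some $w$ and $\zeta$, and hence also at nearby frequencies. Therefore $\inf\operatorname{spec}\mathcal H=-\lambda^2$ with $\lambda>0$.

Put $\lambda'=\lambda\big(1-\frac\kappa{4N}\big)$. Choose $u_*\in C_c^\infty$ with nonzero spectral projection on $[-\lambda^2,-\lambda'^2]$, and let $u=\cos(y^0\sqrt{\mathcal H})\,u_*$. Then
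$$c\,e^{\lambda'|y^0|}\le\|u(y^0)\|_{L^2}\le Ce^{\lambda|y^0|}.\tag{24}$$
By finite speed of propagation, $u$ has $C_c^\infty$ Cauchy data on $\{t=0\}$. Perturb the data of $\Phi_\varepsilon$ by $\varepsilon^N$ times these data.

The difference $\psi=\tilde\Phi_\varepsilon-\Phi_\varepsilon$ is supported in a cone $\mathcal K=\{t\ge0,\ |X|\le C+t\}$, on which $y^0\ge ct-C$. Put $\tau=2N\lambda^{-1}|\log\varepsilon|$, and choose $C'$ so that $t\le C'|\log\varepsilon|$ on $\mathcal K\cap\{y^0\le\tau\}$.

Suppose, for contradiction, that $|\psi|<\varepsilon^\kappa$ for as long as the solution exists with $t\le C'|\log\varepsilon|$. Being bounded, it exists up to that time. By (23), it satisfies
$$(\partial_{y^0}^2+\mathcal H+B)\psi=0$$
for a matrix potential $B$ with $|B|\le C\varepsilon^\kappa$ on $\mathcal K\cap\{y^0\le\tau\}$.

The function $w=\mathbf 1_{\{t\ge0\}}(\varepsilon^{-N}\psi-u)$ has zero Cauchy data on $\{t=0\}$ and vanishes for $y^0\le-C$. It solves
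$$(\partial_{y^0}^2+\mathcal H)w=-B\,\big(w+\mathbf 1_{\{t\ge0\}}u\big).$$
For $a\ge0$, the operator $\sin(a\sqrt{\mathcal H})/\sqrt{\mathcal H}$ has norm at most $e^{\lambda a}/\lambda$. Duhamel's formula and Gronwall's lemma give
$$\|w(\tau)\|_{L^2}\le C\varepsilon^\kappa\tau e^{\lambda\tau}\le C\varepsilon^{-2N+\kappa}|\log\varepsilon| .$$
On the other hand, (24) gives $\|u(\tau)\|_{L^2}\ge c\,\varepsilon^{-2N+\kappa/2}$. For small $\varepsilon$, the support of $u$ on $\{y^0=\tau\}$ lies in $\{t>0\}$. Hence
$$\|\psi(\tau)\|_{L^2}\ge c\,\varepsilon^{-N+\kappa/2}.$$
This is impossible, because $|\psi|<\varepsilon^\kappa$ and its support on that slice has volume $O(|\log\varepsilon|^n)$. ∎

## 7. Proof of Proposition 4

Put $\mathfrak q(a,b)=\lambda_\phi a^2+2\beta ab+\lambda_\sigma b^2\ge0$. For $\rho>-M$, let
$$V_\rho(f,s):=V+\tfrac\rho2s^2=\tfrac14\mathfrak q(f^2-1,s^2)+\tfrac{M+\rho}2s^2 .$$
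This function vanishes only at its nondegenerate minima $(\pm1,0)$, and it grows quartically. Thus, locally uniformly in $\rho$,
$$V_\rho\ge c\big((f-1)^2+s^2\big)\qquad\text{for }f\ge0.\tag{25}$$

**Existence and uniqueness.** Minimize
$$\mathcal I_\rho(f,s)=\int_0^\infty\Big(\tfrac12(f'^2+s'^2)+V_\rho\Big)dx$$
over $f-1,s\in H^1(0,\infty)$ with $f(0)=0$. Taking absolute values and using (25), the direct method gives a minimizer with $f,s\ge0$. Its odd/even extension $F$ solves (3). By uniqueness for ordinary differential equations, $f'(0)>0$, $f>0$ for $x>0$, and either $s>0$ or $s\equiv0$.

The functional is convex in $(f^2,s^2)$. For two nonnegative minimizers, equality in the convexity inequality for $\int f'^2$ forces their first components to be proportional, and hence equal. The first equation of (3) then determines $s$. So the nonnegative minimizer is unique.

**The range where $s>0$.** Let $f_0=\tanh(\sqrt{\lambda_\phi/2}\,x)$ and
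$$L^0=-\partial_x^2+M+\rho+\beta(f_0^2-1).$$
The ground state of $L^0$ is $(1-f_0^2)^{\alpha/2}$, where $\alpha>0$ and $\alpha(\alpha+1)=2\beta/\lambda_\phi$. Its eigenvalue is $\rho-\rho_c$.

If $s\equiv0$, then $f=f_0$, and minimality requires $L^0\ge0$. Hence $s>0$ for $\rho<\rho_c$. Conversely, integration by parts gives
$$\mathcal I_\rho(f,s)-\mathcal I_\rho(f_0,0)=\int_0^\infty\Big(\tfrac12f_0^2\,|(f/f_0)'|^2+\tfrac12\,sL^0s+\tfrac14\mathfrak q(f^2-f_0^2,s^2)\Big)dx.$$
So the minimizer is $(f_0,0)$ for $\rho\ge\rho_c$.

**Continuity.** If $\rho_j\to\rho>-M$, the minimizers $F_j$ form a minimizing sequence for $\mathcal I_\rho$. By uniqueness, $F_j-F\to0$ weakly in $H^1$ and pointwise. Convergence of the energies forces $F_j'\to F'$ in $L^2$ and $V_\rho(F_j)\to V_\rho(F)$ in $L^1$. By (25), $F_j-F\to0$ in $L^2$ as well. This proves continuity into $H^1$. At $\rho=\rho_c$, it gives $\frac12\int s^2\to0$.

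**Nondegeneracy.** The first component of any compactly supported perturbation of $F$ has a zero. Splitting the line there shows that the perturbation has energy at least $2\min\mathcal I_\rho$. Hence $L_+\ge0$. The kernel of $L_+$ splits by parity, so we treat the two classes of kernel elements $u$ separately.

First let $u_1$ be odd and $u_2$ even. The operator $L_f=-\partial_x^2+\lambda_\phi(f^2-1)+\beta s^2$ annihilates $f$. For odd Schwartz functions this gives
$$\langle L_fu_1,u_1\rangle=\int f^2\,|(u_1/f)'|^2\ge0.\tag{26}$$
Now
$$0=Q(u)=\langle L_fu_1,u_1\rangle+\langle L_-u_2,u_2\rangle+2\int\mathfrak q(fu_1,su_2),$$
and all three terms are nonnegative. Thus $u_1$ is a multiple of $f$. Since $f\notin L^2$, we get $u_1=0$. The last term then gives $u_2=0$.

Next let $u_1$ be even and $u_2$ odd. We use a Perron–Frobenius argument (compare [ABCP]). After subtracting a multiple of $F'$, assume $u_1(0)=0$. On $x>0$, replace $u$ by $(|u_1|,-|u_2|)$, and extend with the same parities. The off-diagonal entry $2\beta fs$ of $L_+$ is positive for $x>0$, so this does not increase $Q$. The new function therefore lies in the kernel and is smooth.

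Its first component $w\ge0$ satisfies $w(0)=w'(0)=0$ and, for $x>0$,
$$w''=\partial_\phi^2V(F)\,w-2\beta fs|u_2|\le Cw .$$
Integrating twice and applying Gronwall's lemma gives $w=0$, and then $u_2=0$. This proves (a).

**Proof of (b).** The essential spectrum of $L_-$ starts at $M+\rho$. If $\lambda_-<M+\rho$, then $\lambda_-$ is the second eigenvalue, and its eigenfunction is odd by Sturm oscillation. But $\beta\le\lambda_\phi$, $\beta^2\le\lambda_\phi\lambda_\sigma$ and (26) give, on odd functions,
$$L_--(M+\rho)=-\partial_x^2+\beta(f^2-1)+\lambda_\sigma s^2\ge\frac\beta{\lambda_\phi}L_f\ge0 .$$
Hence $\lambda_-=M+\rho$. For $\rho<M/3$ we have $4\rho/\lambda_-<1$. Lemma 6 then shows that (S) is equivalent to $\rho c_2<1$, that is, to $\mu'+2\rho\mu''>0$. ∎

## References

[ABCP] S. Alama, L. Bronsard, A. Contreras, D. Pelinovsky, *Domain walls in the coupled Gross–Pitaevskii equations*, Arch. Ration. Mech. Anal. 215 (2015), 579–610.

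[BC] R. A. Battye, S. J. Cotterill, *Pinching instabilities in superconducting strings*, arXiv:2212.06491.

[BS] R. A. Battye, P. M. Sutcliffe, *Kinky vortons*, arXiv:0806.2212; and *Stability and the equation of state for kinky vortons*, arXiv:0908.1344.

[C] B. Carter, *Stability and characteristic propagation speeds in superconducting cosmic and other string models*, Phys. Lett. B 228 (1989), 466–470.

[DJM] M. del Pino, R. L. Jerrard, M. Musso, *Interface dynamics in semilinear wave equations*, Comm. Math. Phys. 373 (2020), 971–1009; arXiv:1808.02471.

[G] E. Grenier, *On the nonlinear instability of Euler and Prandtl equations*, Comm. Pure Appl. Math. 53 (2000), 1067–1091.

[J] R. L. Jerrard, *Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space*, Anal. PDE 4 (2011), 285–340.

[K] T. Kato, *On the adiabatic theorem of quantum mechanics*, J. Phys. Soc. Japan 5 (1950), 435–439.

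[S] I. C. Salgado, *Approximate Solutions to the Superconducting Interface Model*, PhD thesis, University of Toronto, 2025.

[T] K. Thompson, *Equivariant solutions to a system of nonlinear wave equations with Ginzburg–Landau type potential*, arXiv:1601.02299.

[W] E. Witten, *Superconducting strings*, Nucl. Phys. B 249 (1985), 557–592.
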